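\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Fractional heat equations with subcritical absorption\\[2mm]
having an arbitrary Borel measure as initial data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the nonnegative solutions of $\partial_tu+(-\Delta)^\alpha u+t^\beta u^p=0$ in $(0,\infty)\times\R^N$, where $N\ge1$, $\alpha\in(0,1)$, $\beta>-1$ and $1<p<1+\frac{2\alpha(1+\beta)}N$. Every solution is determined by its initial trace, an outer regular Borel measure which may be infinite on a closed set. A measure is the trace of a solution other than the flat one only if an explicit capacity is finite, and every measure of finite capacity is a trace. The capacity also gives matching upper and lower bounds for all solutions. For compact singular sets, the threshold for existence is given by the upper Minkowski dimension. In particular, the very singular solution is unique and its profile is asymptotic to a multiple of $|\eta|^{-N-2\alpha}$, as conjectured by Chen, V\'eron and Wang.
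\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $\alpha\in(0,1)$, $\beta>-1$ and $Q_\infty=(0,\infty)\times\R^N$. Our aim is to determine all nonnegative solutions of
\begin{equation}\label{E}
\partial_tu+(-\Delta)^\alpha u+t^\beta u^p=0\quad{\rm in}\quad Q_\infty,\qquad 1<p<p^*_\beta:=1+\frac{2\alpha(1+\beta)}N,
\end{equation}
where, for a fixed normalizing constant $a>0$,
$$(-\Delta)^\alpha f(x)=a\ {\rm p.v.}\int_{\R^N}\frac{f(x)-f(y)}{|x-y|^{N+2\alpha}}\,dy .$$
We set
$$m=N+2\alpha,\qquad \gamma=\frac{1+\beta}{p-1},\qquad d_*=m-2\alpha\gamma,\qquad p^{**}_\beta=1+\frac{2\alpha(1+\beta)}{N+2\alpha}.$$
Thus $p<p^*_\beta$ means $2\alpha\gamma>N$, and $p>p_\beta^{**}$ means $d_*>0$. If $N\geq2$, then $\gamma>1$. The function $U_p(t)=\gamma^{\frac1{p-1}}t^{-\gamma}$ is the {\it flat solution} of (\ref{E}).

For the Laplacian and $\beta=0$, Brezis and Friedman \cite{BF} found the range of $p$ in which a Dirac mass $k\delta_0$ can be taken as initial data. Brezis, Peletier and Terman \cite{BPT} constructed the very singular solution, and Kamin and Peletier \cite{KP} identified it with the limit as $k\to\infty$. Marcus and V\'eron \cite{MV1} then proved that, in the subcritical range, the initial trace is a bijection from the nonnegative solutions onto {\it all} outer regular Borel measures. Al Sayed and V\'eron \cite{AV} treated every $\beta>-1$.

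For the fractional Laplacian and $N\ge2$, Chen, V\'eron and Wang \cite{CVW} proved existence and uniqueness when the initial data is a bounded measure, for a class of absorptions containing $t^\beta u^p$. Let $u_k$ be the solution of (\ref{E}) with data $k\delta_0$ and let $u_\infty=\lim_{k\to\infty}u_k$. They showed that $u_\infty=U_p$ if $p<p^{**}_\beta$. If $p>p^{**}_\beta$, they showed that $u_\infty(t,x)=t^{-\gamma}v_\infty(t^{-\frac1{2\alpha}}x)$, where $v_\infty$ is the minimal positive solution of
\begin{equation}\label{prof}
(-\Delta)^\alpha v-\frac1{2\alpha}\eta\cdot\nabla v-\gamma v+v^p=0\quad{\rm in}\ \ \R^N,\qquad\lim_{|\eta|\to\infty}|\eta|^{2\alpha\gamma}v(\eta)=0,
\end{equation}
and
\begin{equation}\label{log}
\frac{c}{1+|\eta|^m}\le v_\infty(\eta)\le\frac{C\ln(2+|\eta|)}{1+|\eta|^m}.
\end{equation}
They conjectured that (\ref{prof}) has no other positive solution and that $|\eta|^mv_\infty(\eta)$ has a positive finite limit.

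Chen and V\'eron \cite{CV} introduced the initial trace for (\ref{E}). They proved that $u_\infty=U_p$ also for $p=p^{**}_\beta$, and that a singular set containing an affine subspace of large enough dimension forces $u=U_p$. Hughes \cite{Hu} studied the case $\beta=0$, $p\le2$ by means of superprocesses. He showed that a closed set $S\ne\R^N$ of Hausdorff dimension larger than $d_*$ cannot be a singular set. He also showed that a compact set can be one if it supports a measure with $\mu(B_r(z))\ge cr^d$ for $z\in S$, $r\le1$ and some $d<d_*$, and he asked what happens for general compact sets of small dimension. To our knowledge, no necessary and sufficient condition for existence was known, and uniqueness was not known for any singular set other than $\emptyset$ and $\R^N$.

We settle both questions. Let $\mathfrak B$ be the set of pairs $\nu=(S,\nu_r)$, where $S\subset\R^N$ is closed and $\nu_r$ is a nonnegative Radon measure on $S^c$. As in \cite{MV1}, we identify $\nu$ with the outer regular Borel measure given by $\nu(A)=\nu_r(A)$ if $A\cap S=\emptyset$ and $\nu(A)=\infty$ otherwise. Balls are open.

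\begin{definition}\label{def}
(i) A solution of (\ref{E}) is a nonnegative continuous function on $Q_\infty$ which is bounded on $[s,T]\times\R^N$ whenever $0<s<T$ and satisfies (\ref{E}) in the sense of distributions. Subsolutions and supersolutions are defined in the same way.

(ii) A nonnegative continuous function $u$ on $Q_\infty$ has initial trace $\nu=(S,\nu_r)$ if
$$\lim_{t\to0}\int u(t,x)\zeta\,dx=\int\zeta\,d\nu_r\quad\forall\zeta\in C_c(S^c),\qquad
\lim_{t\to0}\int_{B_r(z)}u(t,x)\,dx=\infty\quad\forall z\in S,\ r>0.$$
\end{definition}

Let $\omega(x)=(1+|x|^2)^{-m/2}$. Every nonnegative classical solution in $L^1_{loc}((0,\infty);L^1(\omega dx))$ is bounded by $U_p$ (see \cite[Theorem D]{CV}), so it is a solution in the above sense.

For $\nu\in\mathfrak B$ we define, with $\sup\emptyset=0$,
$$\rho_\nu(x)=\sup\left\{r\in(0,1]:\nu(B_r(x))\le r^{N-2\alpha\gamma}\right\},\qquad\Omega_\nu=\{\rho_\nu<1\},$$
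$$n_\nu(x)=\min\{1,\nu(B_1(x))\},\qquad\cJ_\nu[\mu](x)=\int_{\R^N}\frac{d\mu(y)}{(\rho_\nu(x)+|x-y|)^m}.$$
If $\nu=(S,0)$, then $\rho_\nu=\min\{1,{\rm dist}(\cdot,S)\}$. The {\it capacity} of $\nu$ is
\begin{equation}\label{cap}
\cC(\nu)=\left\{\begin{array}{ll}
\displaystyle\sup\Big\{\Big(\int_{\Omega_\nu}\cJ_\nu[\mu]^{1-\frac1\gamma}\,\omega\,dx\Big)^\gamma:\ \mu\ge0,\ \int\omega\,d\mu\le1\Big\}&{\rm if}\ \gamma>1,\\[3mm]
\displaystyle\int_{\Omega_\nu}\ln(1/\rho_\nu)\,\omega\,dx&{\rm if}\ \gamma=1,\\[3mm]
0&{\rm if}\ \gamma<1,
\end{array}\right.
\end{equation}
where $\mu$ ranges over Radon measures. We call $\nu$ {\it admissible} if $\cC(\nu)<\infty$, and we put
$$\cE(\nu)=\cC(\nu)+\int_{\R^N}n_\nu\,\omega\,dx,\qquad\nu^{t,x}(A)=t^{\gamma-\frac N{2\alpha}}\,\nu\big(x+t^{\frac1{2\alpha}}A\big).$$
The letters $c,C$ denote positive constants depending only on $N,\alpha,a,\beta,p$, and $f\asymp g$ means $cg\le f\le Cg$. Our main result is the following.

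\begin{teo}\label{T1}
Assume that $1<p<p^*_\beta$.

(i) Every solution of (\ref{E}) has an initial trace in $\mathfrak B$.

(ii) A measure $\nu=(S,\nu_r)\in\mathfrak B$ is the initial trace of a solution if and only if $\nu$ is admissible or $S=\R^N$. This solution $u_\nu$ is unique, it equals $U_p$ if $S=\R^N$, and the map $\nu\mapsto u_\nu$ is increasing.

(iii) For every such $\nu$,
\begin{equation}\label{two}
u_\nu(t,x)\asymp t^{-\gamma}\min\{1,\cE(\nu^{t,x})\}\qquad\forall(t,x)\in Q_\infty.
\end{equation}

(iv) Let $\nu\in\mathfrak B$, and let $\{\mu_j\}$ be a nondecreasing sequence of nonnegative bounded measures with $\mu_j(O)\to\nu(O)$ for every open set $O$. Then $u_{\mu_j}\uparrow u_\nu$ if $\nu$ is admissible, and $u_{\mu_j}\uparrow U_p$ if it is not.
\end{teo}

For the power absorption and nonnegative data, this extends the existence and uniqueness in \cite[Theorem 1.1]{CVW} from bounded measures to the largest possible class. We do not consider signed data or other absorptions.

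The cases $\gamma\le1$ occur only when $N=1$ and $\alpha>\frac12$. If $\gamma<1$, every $\nu$ is admissible; existence in this case is contained in \cite[Theorem J]{CV}. If $\gamma=1$ and $S$ is compact, admissibility of $(S,0)$ is the Beurling--Carleson condition. For $\gamma>1$, the capacity is controlled by the numbers
$$A_k(\nu)=2^{2\alpha(\gamma-1)k}\int_{\{\rho_\nu<2^{-k}\}}\omega\,dx,\qquad k\ge0.$$

\begin{teo}\label{T2}
Assume that $1<p<p_\beta^*$ and $\gamma>1$.

(i) For every $\nu\in\mathfrak B$,
\begin{equation}\label{series}
\sum_kA_k(\nu)\le C\,\cE(\nu)\qquad{\rm and}\qquad\cC(\nu)\le C\Big(\sum_kA_k(\nu)^{1/\gamma}\Big)^\gamma.
\end{equation}

(ii) Let $S\neq\emptyset$ be compact and let $\cN_k$ be the least number of balls of radius $2^{-k}$ covering $S$. Then $(S,0)$ is admissible if
\begin{equation}\label{suff}
\sum_k\big(2^{-kd_*}\cN_k\big)^{1/\gamma}<\infty,
\end{equation}
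and only if $\sum_k2^{-kd_*}\cN_k<\infty$. In particular, it is admissible if the upper Minkowski dimension of $S$ is smaller than $d_*$, and it is not if this dimension is larger than $d_*$.

(iii) If moreover $S$ carries a probability measure $\mu$ such that $\mu(B_{2^{-k}}(z))\ge\epsilon/\cN_k$ for some $\epsilon>0$ and all $z\in S$, $k\ge0$, then (\ref{suff}) is also necessary.
\end{teo}

So Hughes's question has a positive answer for the upper Minkowski dimension. For the Hausdorff dimension the answer is negative, since some countable compact sets are not admissible (Remark \ref{R}).

When $\gamma\ge1$, an admissible singular set has Lebesgue measure zero, as observed in \cite{Hu} for $\beta=0$, $p\le2$. Hence Theorems I and J of the arXiv version of \cite{CV}, which allow singular sets with interior points whenever $\gamma<1+\frac1{2\alpha}$, must be restricted to $\gamma<1$ for the solutions considered here. Our proofs do not rely on \cite{CV}.

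For $S=\{0\}$ we obtain both conjectures of \cite{CVW} and remove the logarithm from (\ref{log}).

\begin{teo}\label{T3}
Assume that $p^{**}_\beta<p<p^*_\beta$.

(i) The solutions of (\ref{E}) which tend to $0$ in $L^1_{loc}(\R^N\setminus\{0\})$ as $t\to0$ are exactly the $u_k$, $0\le k\le\infty$. In particular, $u_\infty$ is the only solution with initial trace $(\{0\},0)$.

(ii) The profile $v_\infty=u_\infty(1,\cdot)$ is the only positive continuous function satisfying (\ref{prof}), the equation being understood in the sense of distributions.

(iii) We have $v_\infty\asymp\omega$ and
\begin{equation}\label{tail}
\lim_{|\eta|\to\infty}|\eta|^{N+2\alpha}v_\infty(\eta)=\frac{2\alpha a}{d_*}\int_{\R^N}v_\infty\,dx.
\end{equation}
\end{teo}

The proofs are based on the quantity
$$I(u)=\int_0^1\!\!\int_{\R^N}u\,\omega\,dxdt.$$
We show that $u(1,0)\asymp\min\{1,I(u)\}$ and that $I(u)\asymp\cE(\nu)$. For $\gamma>1$, the second estimate holds because the time integral $W$ of $u$ satisfies, up to constants and lower order terms, the {\it sublinear} equation $W=\cJ_\nu[W]^{1-1/\gamma}$ in $\Omega_\nu$.

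The link between such equations and inequalities like the one defining $\cC(\nu)$ is the sublinear Schur lemma of Quinn and Verbitsky \cite{QV}; see also \cite{Ve}. We prove directly the form that we need. The passage from two-sided estimates to uniqueness is the convexity argument of Marcus and V\'eron \cite{MV1}, who also obtained capacitary estimates, with Bessel capacities, for the classical heat equation with supercritical absorption \cite{MV2}. The function $\rho_\nu$ is modelled on Shen's critical radius \cite{Sh}.

Section 2 contains the comparison principle, the basic bounds and the construction of the trace. In Section 3 we compare $I(u)$ with $\cE(\nu)$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6 respectively.

\section{Preliminary estimates}

We write $L=(-\Delta)^\alpha$, $u(t)=u(t,\cdot)$ and $\|f\|_\omega=\int|f|\omega\,dx$. The heat kernel $H(t,x)$ of $L$ is radial and nonincreasing in $|x|$, and by \cite{BG}
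\begin{equation}\label{H}
H(t,x)\asymp t\,\big(t^{\frac1{2\alpha}}+|x|\big)^{-m}.
\end{equation}
We put $P_t\mu=H(t,\cdot)*\mu$. The weight $\omega$ satisfies, for $0<r\le1$,
\begin{equation}\label{om}
|L\omega|\le C\omega,\qquad\omega(x-y)\ge c\,\omega(x)\omega(y),\qquad\int\frac{\omega(x)\,dx}{(r+|x-y|)^m}\le Cr^{-2\alpha}\omega(y).
\end{equation}
The first inequality is in \cite[Lemma 2.1]{BV} and the second is Peetre's inequality. For the third, split the integral at $|x-y|=\frac12(1+|y|)$. It implies $\omega*\omega\le C\omega$.

If $\zeta\in C_c^\infty(\R^N)$, then $|L\zeta|\le C_\zeta\,\omega$, and every solution satisfies
\begin{equation}\label{weak}
\int u(t)\zeta\,dx+\int_s^t\!\!\int\big(uL\zeta+\tau^\beta u^p\zeta\big)dxd\tau=\int u(s)\zeta\,dx,\qquad0<s<t.
\end{equation}
Equation (\ref{E}) is invariant under the maps
\begin{equation}\label{scal}
Tu(\tau,y)=\lambda^{2\alpha\gamma}u(\lambda^{2\alpha}\tau,x+\lambda y),\qquad\lambda>0,\ x\in\R^N.
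\end{equation}
If $\lambda=t^{\frac1{2\alpha}}$, then $Tu(1,0)=t^\gamma u(t,x)$. If in addition $u$ has trace $\nu$, then $Tu$ has trace $\nu^{t,x}$.

\subsection{The comparison principle}

Besides $L$ we shall use the operator
\begin{equation}\label{L0}
L_0f=Lf-\ell f+a\,\omega*f,\qquad\ell=a\int\omega\,dx.
\end{equation}
It has the same form as $L$, with the nonnegative kernel $a(|x-y|^{-m}-\omega(x-y))$, and $|L_0\omega|\le C\omega$.

\begin{lemma}\label{CP}
Let $A=L$ or $A=L_0$. Let $z$ be bounded and continuous on $[s,T]\times\R^N$, and let $V\ge0$ be bounded and measurable. If $\partial_tz+Az+Vz\le0$ in the sense of distributions and $z(s)\le0$, then $z\le0$.
\end{lemma}
\Proof Let $G$ be smooth, convex and zero on $(-\infty,0]$. Since the kernel of $A$ is nonnegative, $AG(f)\le G'(f)Af$ for smooth bounded $f$. Applying this to mollifications of $z$ and passing to the limit gives $\partial_tG(z)+AG(z)\le-G'(z)Vz\le0$. Testing with $\omega$, we get $\frac d{dt}\|G(z)\|_\omega\le C\|G(z)\|_\omega$. Hence $G(z)=0$ for every such $G$.\QED

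In particular, a subsolution and a supersolution of (\ref{E}) which are ordered at a time $s>0$ remain ordered.

Let $s>0$ and let $f\ge0$ be bounded and continuous. The solution $v$ on $[s,\infty)\times\R^N$ with $v(s)=f$ is obtained on $[s,T]$ as the uniform limit of the iterates $v_0=0$,
\begin{equation}\label{pic}
v_{j+1}(t)=e^{-\Lambda(t-s)}P_{t-s}f+\int_s^te^{-\Lambda(t-\tau)}P_{t-\tau}\big(\Lambda v_j(\tau)-\tau^\beta v_j(\tau)^p\big)d\tau.
\end{equation}
Here $\Lambda$ is so large that $r\mapsto\Lambda r-\tau^\beta r^p$ is nondecreasing on $[0,\sup f]$ for $\tau\in[s,T]$. By uniqueness, every solution satisfies Duhamel's formula between positive times. Therefore a monotone limit of solutions bounded by $U_p$ is a solution.

\begin{lemma}\label{basic}
Let $u$ be a solution.

(i) We have $u\le U_p$. If $u\ge\epsilon t^{-\gamma}$ in $Q_\infty$ for some $\epsilon>0$, then $u=U_p$.

(ii) For $0<\tau\le1$,
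\begin{equation}\label{time}
\|u(1)\|_\omega+\int_0^2\|u(t)\|_\omega dt\le\frac C\tau\int_0^\tau\|u(t)\|_\omega dt.
\end{equation}

(iii) We have $u(1,0)\le C\min\{1,I(u)\}$.
\end{lemma}
\Proof For (i), compare $u$ with the spatially constant solutions
$$y(t)=\Big(y(s)^{1-p}+\frac{t^{1+\beta}-s^{1+\beta}}\gamma\Big)^{-\frac1{p-1}},$$
taking $y(s)=1+\sup u(s)$ and $y(s)=\epsilon s^{-\gamma}$ respectively, and let $s\to0$.

By Lemma \ref{CP}, $u(t)\le P_{t-s}u(s)$ and $P_t\omega\le e^{Ct}\omega$. Hence $\|u(t)\|_\omega\le e^{C(t-s)}\|u(s)\|_\omega$ for $s<t$, which gives (ii).

By (\ref{H}), $u(1,0)\le C\|u(s)\|_\omega$ for $s\le\frac12$. Integrating in $s$ and using (i) gives (iii).\QED

\subsection{Bounded measures as initial data}

\begin{lemma}\label{sub}
There is $\kappa>0$ with the following property. Let $s>0$, let $f$ be continuous with $0\le f\le U_p(s)$ and $\int f\,dx\le M$, and let $v$ be the solution with $v(s)=f$. Then, with a constant $C_M$ independent of $s$ and $f$,
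$$e^{-C_Mt^\kappa}P_{t-s}f\le v(t)\le P_{t-s}f\qquad\forall t>s.$$
\end{lemma}
\Proof The upper bound follows from Lemma \ref{CP}. Thus $v(\tau)\le CM(\tau-s)^{-\frac N{2\alpha}}$, and also $v\le U_p$. Let $\vartheta=\min\{1,\frac1{1+\beta}\}$. Using the first bound with weight $\vartheta$ and the second with weight $1-\vartheta$, we find
$$\tau^\beta v^{p-1}\le C_M\,\tau^{\vartheta(1+\beta)-1}(\tau-s)^{-\frac{\vartheta N(p-1)}{2\alpha}}\le C_M(\tau-s)^{\kappa-1},$$
where $\kappa=\vartheta(p-1)(\gamma-\frac N{2\alpha})>0$. Put $b(\tau)=\tau^\beta\sup v(\tau)^{p-1}$. Lemma \ref{CP} gives $v(t)\ge\exp(-\int_s^tb\,d\tau)P_{t-s}f$, and the lower bound follows.\QED

Let $\mu\ge0$ be a measure of mass at most $M$. Since $2\alpha\gamma>N$, we have $P_s\mu\le U_p(s)$ for small $s$. The solutions with data $P_s\mu$ at time $s$ decrease as $s\downarrow0$. By Lemma \ref{sub}, their limit $u_\mu$ is a solution satisfying
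\begin{equation}\label{umu}
e^{-C_Mt^\kappa}P_t\mu\le u_\mu(t)\le P_t\mu.
\end{equation}
So $u_\mu$ has trace $(\emptyset,\mu)$ and $I(u_\mu)<\infty$. Moreover $\mu\mapsto u_\mu$ is nondecreasing, and (\ref{weak}) holds for $u_\mu$ with $s=0$ and right-hand side $\int\zeta\,d\mu$. The uniqueness in Theorem \ref{T1} will show that $u_\mu$ is the solution constructed in \cite{CVW}.

\subsection{Lower bounds and the initial trace}

\begin{lemma}\label{low}
Every solution $u$ satisfies
\begin{equation}\label{low1}
u(1,0)\ge c\min\Big\{1,\int_{B_1}u(s)\,dx\Big\}\qquad\forall s\in(0,\tfrac12],
\end{equation}
and
\begin{equation}\label{low2}
u(1,0)\ge c\min\{1,I(u)\}.
\end{equation}
\end{lemma}
\Proof Let $\zeta$ be continuous with ${\bf 1}_{B_1}\le\zeta\le{\bf 1}_{B_2}$. Let $f=\epsilon\zeta u(s)$, where $\epsilon\in(0,1]$ is chosen so that $\int f\,dx=\min\{1,\int\zeta u(s)dx\}$. By comparison and Lemma \ref{sub}, $u(1,0)\ge cP_{1-s}f(0)\ge c\int f\,dx$. This proves (\ref{low1}).

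Now put $g(t)=\|u(t)\|_\omega$. By (\ref{L0}) and (\ref{om}), there are $c_1,C_1>0$ such that
$$\partial_tu+(L_0+\ell)u+t^\beta u^p=a\,\omega*u\ge c_1g(t)\,\omega,\qquad(L_0+\ell)\omega\le C_1\omega.$$
Fix $s\in(0,1)$ and choose $\epsilon\in(0,1]$ with $\epsilon\int_s^1g\,dt=\min\{1,\int_s^1g\,dt\}$. Let $y$ solve
$$y'+(C_1+c_1^{p-1}t^\beta)y=c_1\epsilon g\quad{\rm in}\ (s,1),\qquad y(s)=0.$$
Then $0\le y\le c_1$. Since $\omega\le1$, the function $Y=y(t)\omega(x)$ satisfies
$$\partial_tY+(L_0+\ell)Y+t^\beta Y^p\le(y'+C_1y+t^\beta y^p)\,\omega\le c_1g(t)\,\omega.$$
Lemma \ref{CP} with $A=L_0$ gives $Y\le u$. Therefore
$$u(1,0)\ge y(1)\ge c_1\exp\Big(-C_1-\frac{c_1^{p-1}}{1+\beta}\Big)\min\Big\{1,\int_s^1g\,dt\Big\},$$
and (\ref{low2}) follows as $s\to0$.\QED

Applying (\ref{low2}) to the function (\ref{scal}), we obtain
\begin{equation}\label{low3}
u(t,x)\ge c\min\Big\{t^{-\gamma},\ \int_0^t\!\!\int\frac{u(s,y)\,dyds}{(t^{\frac1{2\alpha}}+|x-y|)^m}\Big\}\qquad\forall(t,x)\in Q_\infty.
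\end{equation}

The existence of the trace goes back to \cite{MV1,CV}. With (\ref{low3}) its proof is short.

\begin{proposition}\label{trace}
Let $u$ be a solution. If $I(u)=\infty$, then $u=U_p$. In all cases $u$ has an initial trace $\nu\in\mathfrak B$, and
\begin{equation}\label{low4}
u(t,x)\ge c\,t^{-\gamma}\min\{1,r^{2\alpha\gamma-N}\nu(B_r(x))\},\qquad r=t^{\frac1{2\alpha}}.
\end{equation}
\end{proposition}
\Proof Suppose that $I(u)=\infty$. Since $u\le U_p$, the integral in (\ref{low3}) is infinite for all $(t,x)$. By Lemma \ref{basic}(i), $u=U_p$, whose trace is $(\R^N,0)$.

Suppose that $I(u)<\infty$. Then $uL\zeta$ is integrable in $(0,1)\times\R^N$ for all $\zeta\in C_c^\infty(\R^N)$. Let $S$ be the closed set of points $z$ such that $\int_0^1\int_{B_r(z)}\tau^\beta u^p=\infty$ for all $r>0$. Take $\zeta\geq0$ and $t=1$ in (\ref{weak}). As $s\to0$, the integral $\int u(s)\zeta\,dx$ tends to $\infty$ if $\zeta$ is positive at a point of $S$, and it has a finite limit if ${\rm supp}\,\zeta\subset S^c$. These finite limits define a positive distribution on $S^c$, hence a Radon measure $\nu_r$. The convergence extends to $C_c(S^c)$ by density.

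Finally, $\liminf_{s\to0}\int_Ou(s)dx\ge\nu(O)$ for every open set $O$. So (\ref{low4}) follows from (\ref{low1}) and (\ref{scal}).\QED

\section{Capacitary estimates}

\subsection{Properties of the capacity}

We fix $\nu=(S,\nu_r)\in\mathfrak B$ and omit the index $\nu$. When $\gamma>1$ we put $\theta=1-\frac1\gamma$. By homogeneity,
\begin{equation}\label{emb}
\int_\Omega\cJ[\mu]^\theta\omega\,dx\le\cC(\nu)^{\frac1\gamma}\Big(\int\omega\,d\mu\Big)^\theta\qquad\forall\mu\ge0.
\end{equation}

The function $r\mapsto r^{N-2\alpha\gamma}$ is decreasing and blows up at $0$, while $r\mapsto\nu(B_r(x))$ is nondecreasing and left continuous. Hence the set defining $\rho(x)$ is the interval $(0,\rho(x)]$, and $\rho$ vanishes exactly on $S$. Moreover
\begin{equation}\label{rho1}
\nu(B_r(x))>r^{N-2\alpha\gamma}\quad{\rm and}\quad n(x)=1\qquad{\rm if}\ x\in\Omega,\ r>\rho(x),
\end{equation}
\begin{equation}\label{rho2}
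\nu(B_{\rho(x)}(x))\le\rho(x)^{N-2\alpha\gamma}\,n(x)\qquad{\rm if}\ x\notin S.
\end{equation}
The inclusion $B_{r-|x-y|}(y)\subset B_r(x)$ shows that $\rho$ is $1$-Lipschitz. If $\nu$ increases, then $\rho$ decreases and $n$ increases. Thus {\it $\cE$ is nondecreasing on $\mathfrak B$}.

\begin{lemma}\label{rhoint}
If $\gamma>1$, then $\displaystyle\int_\Omega\rho^{2\alpha(1-\gamma)}\omega\,dx\le C\,\cE(\nu)$.
\end{lemma}
\Proof For $0<\epsilon<\frac12$, put $\rho_\epsilon=\max\{\rho,\epsilon\}$, $d\mu={\bf 1}_\Omega\,\rho_\epsilon^{2\alpha(1-\gamma)}dx$ and $X=\int\omega\,d\mu<\infty$. If $\rho(x)<\frac12$, the ball of center $x$ and radius $\frac12\rho_\epsilon(x)$ lies in $\Omega$, and $\rho_\epsilon\asymp\rho_\epsilon(x)$ on it. Hence $\cJ[\mu](x)\ge c\rho_\epsilon(x)^{-2\alpha\gamma}$, that is, $\rho_\epsilon(x)^{2\alpha(1-\gamma)}\le C\cJ[\mu](x)^\theta$. On the rest of $\Omega$ we have $\rho_\epsilon^{2\alpha(1-\gamma)}\le C=Cn$. By (\ref{emb}),
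$$X\le C\int n\,\omega\,dx+C\,\cC(\nu)^{\frac1\gamma}X^\theta.$$
Young's inequality gives $X\le C\cE(\nu)$, and we let $\epsilon\to0$.\QED

The next lemma replaces the weak maximum principle used in \cite{QV}. We identify a function $W$ with the measure $Wdx$.

\begin{lemma}\label{max}
Let $\gamma>1$, let $W\ge0$ with $0<\|W\|_\omega<\infty$, and let $\mu\ge0$ with $\int\omega\,d\mu\le1$. Then
$$\int_{S^c}\Big(\frac{\cJ[\mu]}{\cJ[W]}\Big)^\theta W\omega\,dx\le C\|W\|_\omega^{1-\theta}.$$
\end{lemma}
\Proof Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and let $\pi(x)=\langle x\rangle^{-2}(x,|x|^2)\in\R^{N+1}$ be the inverse stereographic projection. Then $|\pi(x)-\pi(y)|=\frac{|x-y|}{\langle x\rangle\langle y\rangle}$. Put $h(x)=\rho(x)\langle x\rangle^{-2}$. Since $\rho\le1$,
$$\Big|\frac{\rho(x)}{\langle x\rangle\langle y\rangle}-h(x)\Big|\le|\pi(x)-\pi(y)|,\qquad{\rm and\ so}\qquad\frac{\rho(x)+|x-y|}{\langle x\rangle\langle y\rangle}\asymp h(x)+|\pi(x)-\pi(y)|.$$
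Let $\tilde\mu$ and $\tilde\sigma$ be the images under $\pi$ of $\omega\,d\mu$ and $\omega W\,dx$. For $x\notin S$, Fubini's theorem gives
$$\cJ[\mu](x)\asymp\omega(x)\int_0^\infty\frac{\tilde\mu(\overline B_r(\pi(x)))}{(h(x)+r)^{m+1}}\,dr,$$
and the same holds for $W$ and $\tilde\sigma$. Consequently, for $W\omega\,dx$-almost every $x\notin S$,
$$\frac{\cJ[\mu](x)}{\cJ[W](x)}\le C\mathcal M(\pi(x)),\qquad{\rm where}\quad\mathcal M(\xi)=\sup_{r>0}\frac{\tilde\mu(\overline B_r(\xi))}{\tilde\sigma(\overline B_r(\xi))}.$$
By Besicovitch's covering theorem, $\tilde\sigma(\{\mathcal M>\lambda\})\le C\tilde\mu(\R^{N+1})/\lambda$ with $C=C(N)$; see \cite[Theorem 2.19]{Ma}. Hence
$$\int\mathcal M^\theta d\tilde\sigma\le\theta\int_0^\infty\lambda^{\theta-1}\min\{\|W\|_\omega,C/\lambda\}\,d\lambda\le C\|W\|_\omega^{1-\theta}.$$
This proves the lemma.\QED

\subsection{The two-sided estimate}

\begin{proposition}\label{key}
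If $u$ is a solution with initial trace $\nu$, then $I(u)\asymp\cE(\nu)$. In particular, these quantities are finite or infinite together.
\end{proposition}
\Proof If $I(u)=\infty$, then $u=U_p$, so $\gamma\ge1$ and $\rho\equiv0$. Thus $\cE(\nu)=\infty$, by (\ref{cap}) or Lemma \ref{rhoint}. From now on we assume that $I(u)<\infty$.\smallskip

\noindent{\it Step 1. We claim that $\cE(\nu)\le CI(u)$.} By (\ref{low4}), $u(1,x)\ge cn(x)$. So $\int n\omega\,dx\le CI(u)$ by (\ref{time}), which proves the claim if $\gamma<1$ or $\Omega=\emptyset$.

Otherwise, put $W=\int_0^2u(t)dt$. Then $\|W\|_\omega\le CI(u)$. By (\ref{low4}) and (\ref{rho1}),
\begin{equation}\label{sat}
u(t,x)\ge ct^{-\gamma}\qquad{\rm if}\ x\in\Omega,\ t>\rho(x)^{2\alpha}.
\end{equation}
In particular, $\|W\|_\omega>0$. Since $\gamma\ge1$, we also have $W=\infty$ on $S$, and therefore $|S|=0$. If $\gamma=1$, then (\ref{sat}) gives $W\ge c\ln(1/\rho)$ in $\Omega$, and the claim follows.

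Let $\gamma>1$. We show that
\begin{equation}\label{super}
\cJ[W]^\theta\le CW\qquad{\rm in}\ \ \Omega\setminus S.
\end{equation}
Fix $x\in\Omega\setminus S$ and put $r=\rho(x)$, $f=\cJ[W](x)\in(0,\infty)$ and $t_0=f^{-1/\gamma}$. Note that $f^\theta=t_0f=t_0^{1-\gamma}$. Let $\epsilon_0\in(0,\frac12]$ be a constant to be chosen.

If $t_0\ge\epsilon_0r^{2\alpha}$, then by (\ref{sat})
$$f^\theta\le(\epsilon_0r^{2\alpha})^{1-\gamma}\le C\epsilon_0^{1-\gamma}\int_{r^{2\alpha}}^{2r^{2\alpha}}u(t,x)\,dt\le C\epsilon_0^{1-\gamma}W(x).$$
If $t_0<\epsilon_0r^{2\alpha}$, the bound $u\le U_p$ gives
$$\int_{t_0}^2\!\int\frac{u(s,y)\,dyds}{(r+|x-y|)^m}\le Ct_0^{1-\gamma}r^{-2\alpha}\le C\epsilon_0f.$$
We choose $\epsilon_0$ so that the last term is at most $f/2$. Then the times $s<t_0$ contribute at least $f/2$ to $\cJ[W](x)$. For $t\in(t_0,2t_0)$ we have $t^{\frac1{2\alpha}}\le r$, so (\ref{low3}) yields $u(t,x)\ge c\min\{t^{-\gamma},f/2\}\ge cf$. Hence $W(x)\ge ct_0f=cf^\theta$, and (\ref{super}) is proved.

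Let $\mu\ge0$ with $\int\omega\,d\mu\le1$. By (\ref{super}) and Lemma \ref{max},
$$\int_\Omega\cJ[\mu]^\theta\omega\,dx\le C\int_{\Omega\setminus S}\Big(\frac{\cJ[\mu]}{\cJ[W]}\Big)^\theta W\omega\,dx\le CI(u)^{\frac1\gamma}.$$
Thus $\cC(\nu)\le CI(u)$.\smallskip

\noindent{\it Step 2. A local mass estimate.} Let $\tau\in(0,1]$. We now put $W=\int_0^\tau u(t)dt$ and $X=\|W\|_\omega<\infty$. Until $\tau$ is fixed, the constants do not depend on it.

Let $x\notin S$, $r=\rho(x)$ and $B^x=B_{r/4}(x)$. Rescaling a fixed cut-off function gives $\zeta\in C_c^\infty(B_r(x))$ with
$${\bf 1}_{B^x}\le\zeta\le1,\qquad|L\zeta(y)|\le Cr^N(r+|x-y|)^{-m}.$$
Since $B_r(x)\subset S^c$, we may let $s\to0$ in (\ref{weak}). Dropping the absorption term and using (\ref{rho2}), we get for $t\le\tau$
$$\frac1{|B^x|}\int_{B^x}u(t)\,dy\le F(x):=C\big(\rho(x)^{-2\alpha\gamma}n(x)+\cJ[W](x)\big).$$
Let $\overline W(x)$ be the mean value of $W$ on $B^x$. Since $u\le U_p$,
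\begin{equation}\label{Wbar}
\overline W(x)\le\int_0^\tau\min\{U_p(t),F(x)\}\,dt.
\end{equation}

If $y\notin S$ and $|x-y|<\rho(y)/5$, then $y\in B^x$, $\rho(x)\asymp\rho(y)$ and $\omega(x)\asymp\omega(y)$. By Fubini's theorem, $\int_{S^c}W\omega\,dx\le C\int_{S^c}\overline W\omega\,dx$. If $\gamma\geq1$, then $|S|=0$ by Step 1. If $\gamma<1$, then $W\le C=Cn$ on $S$. In all cases
\begin{equation}\label{X}
X\le C\,\cE(\nu)+C\int_{S^c}\overline W\omega\,dx.
\end{equation}
We also note that $\rho^m\cJ[W]\le\omega*W$ in $S^c$, because $\rho\le1$, and that $\|\omega*W\|_\omega\le CX$ by (\ref{om}).\smallskip

\noindent{\it Step 3. We claim that $I(u)\le C\cE(\nu)$.} Assume first that $\gamma>1$. Outside $\Omega$ we have $\rho=1$, so (\ref{Wbar}) gives $\overline W\le\tau F\le C\tau(n+\omega*W)$. In $\Omega\setminus S$ we use instead
$$\overline W\le\int_0^\infty\min\{U_p(t),F\}\,dt=CF^\theta\le C\rho^{2\alpha(1-\gamma)}+C\cJ[W]^\theta.$$
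By (\ref{X}), (\ref{emb}), Lemma \ref{rhoint} and Young's inequality,
$$X\le C\cE(\nu)+C\tau X+C\,\cC(\nu)^{\frac1\gamma}X^\theta\le C\cE(\nu)+\big(C\tau+\tfrac14\big)X.$$

Assume next that $\gamma\le1$. Splitting the integral (\ref{Wbar}) at $t=\tau\rho^m$ and using $m>2\alpha\gamma$, we get
$$\overline W\le\tau\rho^mF+\int_{\tau\rho^m}^\tau U_p\,dt\le C\tau(n+\omega*W)+\int_{\tau\rho^m}^\tau U_p\,dt.$$
The last integral vanishes outside $\Omega$. In $\Omega$, it equals $C\ln(1/\rho)$ if $\gamma=1$ and is at most $C=Cn$ if $\gamma<1$. So (\ref{X}) gives $X\le C\cE(\nu)+C\tau X$.

In both cases we fix $\tau$ with $C\tau\le\frac14$. Since $X<\infty$, it follows that $X\le C\cE(\nu)$. We conclude by (\ref{time}).\QED

\section{Proof of Theorem \ref{T1}}

Part (i) is contained in Proposition \ref{trace}. Let $u$ be any solution and let $\nu$ be its trace. Lemma \ref{basic}(iii), (\ref{low2}) and Proposition \ref{key} give $u(1,0)\asymp\min\{1,\cE(\nu)\}$. Applying this to the functions (\ref{scal}), we see that $u$ satisfies (\ref{two}), which is (iii).

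If $S=\R^N$, then $u\ge ct^{-\gamma}$ by (\ref{low4}), so $u=U_p$. If $S\ne\R^N$, then $u\ne U_p$, so $I(u)<\infty$ and $\nu$ is admissible. This proves the necessity in (ii).\medskip

\noindent{\it Existence.} Let $\nu\in\mathfrak B$ and let $\{\mu_j\}$ be as in (iv). By outer regularity, $\mu_j\le\nu$. For nonnegative $\zeta\in C_c(\R^N)$, integration over the open level sets of $\zeta$ gives $\int\zeta\,d\mu_j\to\int\zeta\,d\nu$.

The increasing limit $u$ of the $u_{\mu_j}$ is a solution; let $\nu'$ be its trace. Since $u\geq u_{\mu_j}$ for all $j$, we have $\liminf_{t\to0}\int u(t)\zeta\,dx\ge\int\zeta\,d\nu$. Hence $\nu'\ge\nu$.

If $\nu$ is not admissible, then $\cE(\nu')=\infty$. By Propositions \ref{key} and \ref{trace}, $u=U_p$.

If $\nu$ is admissible, then $I(u_{\mu_j})\le C\cE(\mu_j)\le C\cE(\nu)$, and so $I(u)<\infty$. Let $\zeta\in C_c^\infty(S^c)$ be nonnegative. By monotone and dominated convergence in (\ref{weak}),
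$$\int u(t)\zeta\,dx+\int_0^t\!\!\int\big(uL\zeta+\tau^\beta u^p\zeta\big)dxd\tau=\int\zeta\,d\nu_r<\infty.$$
Letting $t\to0$ shows that $\nu'=\nu_r$ on $S^c$. Therefore $\nu'=\nu$.

A sequence as in (iv) always exists. We may take
\begin{equation}\label{muj}
\mu_j=\chi_j\nu_r+j\sum_{i\le j}\delta_{z_i},
\end{equation}
where $\chi_j\in C_c(S^c)$, $0\le\chi_j\uparrow1$ in $S^c$, and the distinct points $z_i$ form a finite or countable dense subset of $S$. We denote by $\underline u$ the limit obtained from (\ref{muj}).\medskip

\noindent{\it Minimality.} We claim that {\it every supersolution $w\le U_p$ with initial trace $\nu$ satisfies $w\ge\underline u$.}

Fix $j$ and let $M=1+\mu_j(\R^N)$. Let $r$ be so small that the balls $B_r(z_i)$, $i\le j$, are disjoint from each other and from ${\rm supp}\,\chi_j$. Choose $\eta_i\in C_c(B_r(z_i))$ with $0\le\eta_i\le1$ and $\eta_i=1$ near $z_i$. Since $\int\eta_iw(s)dx\to\infty$ as $s\to0$, the function
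$$f_s=w(s)\Big(\chi_j+j\sum_{i\le j}\frac{\eta_i}{\int\eta_iw(s)\,dx}\Big)$$
satisfies $f_s\le w(s)$ and $\int f_s\,dx\le M$ for small $s$. By comparison and Lemma \ref{sub}, $w(t)\ge e^{-C_Mt^\kappa}P_{t-s}f_s$. Letting $s\to0$ gives
$$w(t,x)\ge e^{-C_Mt^\kappa}\Big(P_t(\chi_j\nu_r)(x)+j\sum_{i\le j}\inf_{y\in B_r(z_i)}H(t,x-y)\Big).$$
We let $r\to0$ and use (\ref{umu}) to obtain $w(t)\ge e^{-C_Mt^\kappa}u_{\mu_j}(t)$.

For every constant $\lambda\in(0,1]$, the function $\lambda u_{\mu_j}$ is a subsolution. Hence $w(t')\ge e^{-C_Mt^\kappa}u_{\mu_j}(t')$ for all $t'\ge t$. The claim follows on letting $t\to0$ and then $j\to\infty$.\medskip

\noindent{\it Uniqueness.} Let $\nu$ be admissible and let $u$ be a solution with trace $\nu$. Both $u$ and $\underline u$ satisfy (\ref{two}), so $\underline u\le u\le K\underline u$ for some constant $K\geq1$. Following \cite{MV1}, put
$$w=\underline u-\epsilon(u-\underline u),\qquad\epsilon=\frac1{2K}.$$
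Then $\frac12\underline u\le w\le\underline u$, and $w$ has trace $\nu$. Since $(1+\epsilon)\underline u=w+\epsilon u$, convexity gives
$$\partial_tw+Lw+t^\beta w^p=t^\beta\big(w^p+\epsilon u^p-(1+\epsilon)\underline u^p\big)\ge0.$$
By minimality, $w\ge\underline u$. Therefore $u=\underline u$. This also completes the proof of (iv).

Finally, let $\nu\le\nu'$ be traces of solutions, and let $\{\mu_j\}$, $\{\mu_j'\}$ be the corresponding sequences (\ref{muj}). The least upper bounds $\mu_j\vee\mu'_j$ satisfy the assumption of (iv) for $\nu'$. Hence $u_\nu=\lim u_{\mu_j}\le\lim u_{\mu_j\vee\mu_j'}=u_{\nu'}$.\QED

\section{Closed sets as initial data}

\noindent{\bf Proof of Theorem \ref{T2}.} (i) Summing a geometric series gives $\sum_kA_k\le C\int_\Omega\rho^{2\alpha(1-\gamma)}\omega\,dx$. So the first inequality follows from Lemma \ref{rhoint}.

For the second, we may assume that the series converges, so that $|S|=0$. Let $E_k=\{2^{-k-1}\le\rho<2^{-k}\}$ and $\int\omega\,d\mu\le1$. By (\ref{om}), $\int_{E_k}\cJ[\mu]\,\omega\,dx\le C2^{2\alpha k}$. H\"older's inequality gives
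$$\int_{E_k}\cJ[\mu]^\theta\omega\,dx\le C2^{2\alpha k\theta}\Big(\int_{E_k}\omega\,dx\Big)^{\frac1\gamma}\le CA_k^{1/\gamma},$$
and we sum over $k$.

(ii) The set $\{{\rm dist}(\cdot,S)<2^{-k}\}$ has Lebesgue measure comparable to $2^{-kN}\cN_k$. Hence $A_k$ is comparable to $2^{-kd_*}\cN_k$, with constants depending on $S$, and (i) applies.

(iii) Put $b_k=2^{km}/\cN_k$. If $\rho(x)<2^{-k}$, there is $z\in S$ with $|x-z|<2^{-k}$. Integrating over $B_{2^{-k}}(z)$, we get $\cJ[\mu](x)\ge c\epsilon b_k$. Since $\cN_{k+j}\le C2^{jN}\cN_k$, we have $b_k\le C2^{-2\alpha j}b_{k+j}$. It follows that
$$\sum_{k:\,\rho(x)<2^{-k}}b_k^\theta\le C\epsilon^{-\theta}\cJ[\mu](x)^\theta\qquad\forall x\in\Omega.$$
If $(S,0)$ is admissible, the right-hand side is integrable over the bounded set $\Omega$. Hence $\sum_kb_k^\theta2^{-kN}\cN_k<\infty$. This is (\ref{suff}), because $N-m\theta=d_*/\gamma$.\QED

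\begin{remark}\label{R}{\rm
Let $\gamma>1$, so that $d_*<N$.

(a) The countable compact set $S=\{0\}\cup\bigcup_{k\ge1}\big(2^{-k}\mathbb Z^N\cap B_{1/k}\big)$ satisfies $\cN_k\ge c2^{kN}k^{-N}$ for $k\geq1$, so $(S,0)$ is not admissible. By Theorem \ref{T1}(iv), $u_{j\mu}\uparrow U_p$ for every bounded measure $\mu\geq0$ with support $S$, although $S$ has Hausdorff dimension zero.

(b) Let $d_*>0$ and $b\in\R$. Construct a Cantor set from dyadic cubes by keeping, at each generation, either all the children of every retained cube or one child of each. The choices can be made so that $\cN_k$ is comparable to $2^{kd_*}k^{-b}$. The uniform measure satisfies the assumption of Theorem \ref{T2}(iii), so this set is admissible exactly when $b>\gamma$. Thus the exponent $1/\gamma$ in (\ref{suff}) is optimal.

(c) For $d\nu=|x|^bdx$ with $b>0$, the function $\rho_\nu(x)$ is comparable to $|x|^{-\frac b{2\alpha\gamma}}$ for large $|x|$. By (\ref{series}), a solution with this trace exists if and only if $b<\frac{2\alpha\gamma}{\gamma-1}$. This exponent appears in the nonexistence result \cite[Theorem L]{CV}.}
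\end{remark}

\section{Self-similar and very singular solutions}

Let $\nu=(\{z\},0)$. Then $\rho_\nu(x)=\min\{1,|x-z|\}$ and $\int n_\nu\omega\,dx\asymp\omega(z)$. If $\gamma=1$, then $\cC(\nu)\asymp\omega(z)$. If $\gamma>1$, then $A_k(\nu)\asymp2^{-kd_*}\omega(z)$. By (\ref{series}),
\begin{equation}\label{point}
\cE(\nu)\asymp\omega(z)\quad{\rm if}\ \ p>p^{**}_\beta,\qquad\cE(\nu)=\infty\quad{\rm if}\ \ p\le p^{**}_\beta.
\end{equation}
In the second case, Theorem \ref{T1}(iv) gives back the identity $u_\infty=U_p$ of \cite{CVW,CV}.\medskip

\noindent{\bf Proof of Theorem \ref{T3}.} (i) By (\ref{point}) and Theorem \ref{T1}, $u_\infty$ is the unique solution with trace $(\{0\},0)$. A solution tends to $0$ in $L^1_{loc}(\R^N\setminus\{0\})$ exactly when its trace is $(\{0\},0)$ or $(\emptyset,k\delta_0)$ with $0\le k<\infty$. So (i) follows from uniqueness.

The trace $(\{0\},0)$ is invariant under (\ref{scal}) with $x=0$. Hence $u_\infty(t,x)=t^{-\gamma}v_\infty(t^{-\frac1{2\alpha}}x)$. By (\ref{two}) and (\ref{point}), $v_\infty\asymp\omega$.

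(ii) Since $m>2\alpha\gamma$, the function $v_\infty$ satisfies (\ref{prof}). Conversely, let $v$ be a positive continuous solution of (\ref{prof}). It is bounded, so $u(t,x)=t^{-\gamma}v(t^{-\frac1{2\alpha}}x)$ is a solution of (\ref{E}). By the decay of $v$, we have $u(t)\to0$ locally uniformly in $\R^N\setminus\{0\}$ as $t\to0$. Moreover, for $t\le r^{2\alpha}$,
$$\int_{B_r}u(t)\,dx\ge t^{\frac N{2\alpha}-\gamma}\int_{B_1}v\,dx,$$
which tends to $\infty$ as $t\to0$. Thus $u$ has trace $(\{0\},0)$, and $v=v_\infty$.

(iii) It remains to prove (\ref{tail}). The class of nonnegative radial nonincreasing functions is preserved by $P_t$, hence by the iteration (\ref{pic}). By construction, $u_k(t)$ belongs to this class, and so does $v_\infty$.

Put $\sigma=\frac{d_*}{2\alpha}>0$ and $M=\int v_\infty\,dx$. Let $\zeta\in C_c^\infty(\R^N\setminus\{0\})$. Since $I(u_\infty)<\infty$, we may let $s\to0$ in (\ref{weak}) and obtain
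\begin{equation}\label{last}
\int u_\infty(t)\zeta\,dx=-\int_0^t\!\!\int u_\infty L\zeta\,dxd\tau-\int_0^t\!\!\int\tau^\beta u_\infty^p\zeta\,dxd\tau.
\end{equation}
We have $u_\infty(\tau,x)\le C\tau^\sigma|x|^{-m}$, so the last term is $O(t^{1+\beta+p\sigma})=o(t^\sigma)$ as $t\to0$. The function $L\zeta$ is bounded and continuous, and $-L\zeta(0)=a\int\zeta|x|^{-m}dx$. Therefore, as $\tau\to0$,
$$-\int u_\infty(\tau)L\zeta\,dx=-\tau^{\sigma-1}\int v_\infty(\eta)L\zeta(\tau^{\frac1{2\alpha}}\eta)\,d\eta=\tau^{\sigma-1}\Big(aM\int\frac{\zeta\,dx}{|x|^m}+o(1)\Big).$$
Divide (\ref{last}) by $t^\sigma$ and put $R=t^{-\frac1{2\alpha}}$. Since $t^{-\sigma}u_\infty(t,x)=R^mv_\infty(Rx)$, we obtain
$$\lim_{R\to\infty}\int R^mv_\infty(Rx)\zeta(x)\,dx=\frac{aM}\sigma\int\frac{\zeta\,dx}{|x|^m}.$$
Take $\zeta\ge0$ with integral $1$, supported first in $\{1<|x|<1+\epsilon\}$ and then in $\{1-\epsilon<|x|<1\}$. The monotonicity of $v_\infty$ gives
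$$\frac{aM}{\sigma(1+\epsilon)^m}\le\liminf_{|\eta|\to\infty}|\eta|^mv_\infty(\eta)\le\limsup_{|\eta|\to\infty}|\eta|^mv_\infty(\eta)\le\frac{aM}{\sigma(1-\epsilon)^m}.$$
Letting $\epsilon\to0$ yields (\ref{tail}).\QED

\end{document}
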